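# Monochromatic sums, differences and quotients of infinite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we show that every finite colouring of the positive integers admits an infinite set whose pairwise sums and pairwise differences all have the same colour. We also show that this fails, already for three colours, when sums are replaced by quotients. The first result answers a question of Di Nasso, and the second a question of Di Nasso, Luperi Baglini, Mamino, Mennuni and Ragosta. Along the way, we determine all the finite families of linear forms in two variables that have this Ramsey property. We then obtain the status of every combination of elements, sums, differences, products and quotients, with one exception.

*Key words and phrases:* Ramsey partition regularity, ultrafilters, minimal left ideals, infinite sumsets.

## 1. Introduction

In this paper we settle two open problems on infinite monochromatic configurations. Both ask whether, given a finite colouring of $\mathbb N=\{1,2,\dots\}$, the pairwise differences of some infinite set $X$ must share their colour with the values of a second operation on $X$. The answer is positive for sums and negative for quotients.

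For a single operation, such as sum, difference or product, Ramsey's theorem [Ram30] provides an infinite set $X$ on whose pairs the operation is monochromatic. It can be applied to several operations in turn, but it gives no reason for the resulting colours to agree. Sometimes they can be made to agree: by Hindman's theorem [Hin74], the elements of $X$ and their sums can be given the same colour. Sometimes they cannot: Hindman also found a colouring in which the pairwise sums and products of an infinite set are never monochromatic [Hin84].

Di Nasso, Luperi Baglini, Mamino, Mennuni and Ragosta [DLMMR25] studied such questions systematically, under the name of *Ramsey partition regularity*. Their Problem 6.3 asks about three pairs of operations: sums and quotients, differences and quotients, and differences and products. The first was answered positively in [DLMRV26], where the other two are recorded as open. The linear pair, sums and differences, is one of the three main open problems listed in Di Nasso's survey [DN26, Section 8.3].

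We solve the problem for sums and differences by translating $X$. A translation leaves the differences in place and shifts the sums. If $X$ is drawn from an ultrafilter in a minimal left ideal, then some shift carries the sums into the colour class of the differences (Theorem 3.3 and Corollary 3.4). In two variables, this argument and Hindman's theorem account for all the linear patterns with more than one form.

For differences and quotients we give an explicit colouring (Theorem 5.4). Two of its colours record a sign which is preserved by $y\mapsto y/x$ and reversed by $y\mapsto z-y$, provided that $y$ and $z$ are sufficiently divisible. A third colour forces this divisibility.

**Outline.** We first fix our terminology and collect the facts on ultrafilters that we need (Section 2). Sums and differences are treated in Section 3. In Section 4 we classify the linear patterns in two variables, and show that something new happens in three variables. Section 5 deals with quotients and ends with the resulting table for the four operations. Earlier work and the remaining questions are discussed in Section 6.

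## 2. Patterns and ultrafilters in a nutshell

### 2.1. Ramsey patterns

All colourings in this paper have finitely many colours.

**Definition 2.1.** A *pattern* is a finite set $\mathcal F$ of rational-valued functions, each defined on the increasing $m$-tuples of $\mathbb N$ for some $m\ge1$. For $X\subseteq\mathbb N$, we write $\mathcal F(X)$ for the set of values of these functions on increasing tuples from $X$. The pattern is *Ramsey* if for every colouring of $\mathbb N$ there is an infinite $X\subseteq\mathbb N$ such that $\mathcal F(X)$ is contained in one colour class.

In particular, all the values are required to be positive integers. Any subset of a Ramsey pattern is Ramsey. Our main examples are built from the following functions of $x<y$:
$$\mathrm{Id}=x,\qquad \mathrm{Sum}=x+y,\qquad \mathrm{Diff}=y-x,\qquad \mathrm{Prod}=xy,\qquad \mathrm{Quot}=y/x.$$

**Definition 2.2.** A *word* is a non-empty sequence $w=(a_1,\dots,a_m)$ of non-zero integers. We identify it with the linear form $a_1x_1+\dots+a_mx_m$ in the variables $x_1<\dots<x_m$. Its *weight* is $a_1+\dots+a_m$.

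For a prime $\ell$, we write $v_\ell$ for the $\ell$-adic valuation.

### 2.2. The semigroup $\beta\mathbb Z$

Let $\beta\mathbb Z$ be the compact space of ultrafilters on $\mathbb Z$, where integers are identified with principal ultrafilters. Let $\mathbb N^*$ be the set of non-principal ultrafilters that contain $\mathbb N$. For $p,q\in\beta\mathbb Z$ and a non-zero integer $a$, we put
$$p+q=\{A:\{n:A-n\in q\}\in p\},\qquad ap=\{A:\{n:an\in A\}\in p\}.$$
We use the following standard facts, see [HS12, Chapters 1–4].

1. The sum is associative, integers commute with all ultrafilters, and $a(p+q)=ap+aq$.
2. The set $\mathbb N^*$ is a closed left ideal, that is, it is closed and $\beta\mathbb Z+\mathbb N^*\subseteq\mathbb N^*$.
3. Every left ideal contains a minimal left ideal $L$, and $\beta\mathbb Z+q=L$ for every $q\in L$.
4. Every non-empty closed subsemigroup $T$ contains an idempotent $e=e+e$ such that $e+T+e$ is a group with identity $e$.
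5. For $k\ne0$, the map $\beta\mathbb Z\to\mathbb Z/k\mathbb Z$ sending an ultrafilter to the residue class it contains respects sums and multiplication by integers.

Ultrafilters can also be divided. If $b\in\mathbb N$ and $b\mathbb Z\in p\in\mathbb N^*$, then $q=\{A:bA\in p\}$ is the unique ultrafilter with $bq=p$, and it belongs to $\mathbb N^*$.

For a word $w=(a_1,\dots,a_m)$, we write $w(p)=a_1p+\dots+a_mp$. The next lemma is the usual ultrafilter proof of Ramsey's theorem.

**Lemma 2.3** (Extraction). *Let $W$ be a finite set of words and let $p\in\mathbb N^*$. If $C\in w(p)$ for every $w\in W$, then $W(X)\subseteq C$ for some infinite $X\subseteq\mathbb N$.*

*Proof.* Let $w=(a_1,\dots,a_m)\in W$ and $0\le k\le m$. Call a tuple $(x_1,\dots,x_k)$ *good for $w$* if
$$C-(a_1x_1+\dots+a_kx_k)\in a_{k+1}p+\dots+a_mp,$$
where the empty sum on the right is the principal ultrafilter at $0$. The empty tuple is good by hypothesis, and the value of $w$ on a good $m$-tuple lies in $C$. If $k<m$ and $(x_1,\dots,x_k)$ is good, then by the definition of the sum, the set of $x$ for which $(x_1,\dots,x_k,x)$ is good belongs to $p$.

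We choose the elements of $X$ in increasing order, ensuring that every increasing tuple of chosen elements is good for every word of $W$ that is at least as long. At each step, the next element has to lie in finitely many members of $p$. Their intersection with $\mathbb N$ is infinite, so the construction continues. ∎

## 3. Sums and differences

In this section we prove that $\{\mathrm{Sum},\mathrm{Diff}\}$ is Ramsey. We first explain why the most direct approach fails.

### 3.1. The role of translations

In view of Lemma 2.3, one would like to find $p\in\mathbb N^*$ with $p+p=(-1)p+p$. Write $d(n)\in\{1,2\}$ for the last non-zero ternary digit of $n$. If $x<y$ and $v_3(y)>v_3(x)$, then
$$d(y+x)=d(x)\qquad\text{and}\qquad d(y-x)=3-d(x).\tag{1}$$

**Remark 3.1.** No $p\in\mathbb N^*$ satisfies $p+p=(-1)p+p$. Indeed, reducing this equation modulo $3^k$ shows that $3^k\mathbb Z\in p$ for every $k$. Let $i$ be such that $d^{-1}(i)\in p$. By (1), the set $d^{-1}(i)$ belongs to $p+p$, while the disjoint set $d^{-1}(3-i)$ belongs to $(-1)p+p$.

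The colouring $d$ is nevertheless easy to defeat.

**Example 3.2.** For $X=\{3^k:k\ge1\}$, all the pairwise sums have colour $1$ and all the differences have colour $2$. The translate $X+1$ has the same differences, and its sums are congruent to $2$ modulo $3$. Its sums and differences therefore all have colour $2$.

Thus the ultrafilter must depend on the colouring. We shall see that it is enough to fix one ultrafilter and to choose among its integer translates.

### 3.2. Finding the translation

The argument uses only two features of $y-x$ and $y+x$: they have the same last coefficient, and exactly one of them has weight zero.

**Theorem 3.3** (Translation). *Let $u$ and $w$ be words with the same last entry $b>0$. If $u$ has weight $0$ and $w$ has weight $s\ne0$, then $\{u,w\}$ is Ramsey.*

*Proof.* Let $L\subseteq\mathbb N^*$ be a minimal left ideal of $\beta\mathbb Z$. Adding a suitable integer to any element of $L$, we obtain $q_0\in L$ with $bs\mathbb Z\in q_0$. Let $q\in\mathbb N^*$ satisfy $bq=q_0$. Then $s\mathbb Z\in q$, and hence $s\mathbb Z$ belongs to both $u(q)$ and $w(q)$.

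The last summand of both $u(q)$ and $w(q)$ is $q_0$, so both lie in $L$. By minimality, there is $r\in\beta\mathbb Z$ such that
$$u(q)=r+w(q).\tag{2}$$
Reducing (2) modulo $s$ gives $s\mathbb Z\in r$.

Now consider a colouring of $\mathbb N$. Since $u(q)\in\mathbb N^*$, one of the colour classes, say $C$, belongs to $u(q)$. By (2), the set $\{n:C-n\in w(q)\}$ belongs to $r$, so it meets $s\mathbb Z$. In other words, there is $t\in\mathbb Z$ with
$$C\in st+w(q).$$

Put $p=t+q\in\mathbb N^*$. We have $ap=at+aq$ for every non-zero integer $a$, and integers commute with all ultrafilters. Therefore
$$u(p)=u(q)\qquad\text{and}\qquad w(p)=st+w(q).$$
Both of these ultrafilters contain $C$, and Lemma 2.3 applies. ∎

**Corollary 3.4** (Sums and differences). *For every finite colouring of $\mathbb N$ there is an increasing sequence $(x_i)_{i\in\mathbb N}$ in $\mathbb N$ such that*
$$\{x_j+x_i:i<j\}\cup\{x_j-x_i:i<j\}$$
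*is monochromatic.*

*Proof.* Take $u=(-1,1)$ and $w=(1,1)$ in Theorem 3.3. ∎

**Corollary 3.5** (Products and quotients). *The pattern $\{\mathrm{Prod},\mathrm{Quot}\}$ is Ramsey.*

*Proof.* Given a colouring $c$, apply Corollary 3.4 to $n\mapsto c(2^n)$ and take $X=\{2^{x_i}:i\in\mathbb N\}$. ∎

## 4. Linear patterns

We now ask which other linear patterns are Ramsey. In two variables there is a complete answer.

### 4.1. Two variables

Replacing a form $ax$ by $ay$ does not affect the Ramsey property, since we may discard the least element of $X$. It is therefore enough to consider forms $ax+by$ with $a,b\in\mathbb Z$ and $b\ne0$. By Lemma 2.3, a single such form is Ramsey whenever $b>0$.

The coefficient of the larger variable is controlled by the size of the values.

**Lemma 4.1.** *If the forms $ax+by$ and $a'x+b'y$, with $b,b'\ne0$, belong to a Ramsey pattern, then $b=b'>0$.*

*Proof.* The values must be positive when $x$ is fixed and $y$ is large, so $b,b'>0$. Suppose that $b<b'$. Put $\lambda=\sqrt{b'/b}$ and colour $n$ by $\lfloor\log_\lambda n\rfloor$ modulo $4$. For fixed $x$, the difference
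$$\log_\lambda(a'x+b'y)-\log_\lambda(ax+by)$$
tends to $2$ as $y\to\infty$. The two integer parts then eventually differ by $1$, $2$ or $3$, so the two values have different colours. ∎

The other coefficient is controlled by a last-digit colouring in the style of Rado [Rad33]. The two cases of the theorem correspond to whether or not $X$ tends to zero in the $3$-adic integers.

**Theorem 4.2** (Classification). *Let $\mathcal F$ be a finite set of at least two forms $ax+by$ with $a,b\in\mathbb Z$ and $b\ne0$. Then $\mathcal F$ is Ramsey if and only if, for some $b>0$, one of the following holds:*

1. $\mathcal F=\{by,\ bx+by\}$;
2. $\mathcal F=\{-bx+by,\ ax+by\}$ *for some integer $a\ne-b$.*

*In particular, no three distinct such forms make up a Ramsey pattern.*

*Proof.* In the first case, take an idempotent $p\in\mathbb N^*$. Then $bp+bp=bp$, and Lemma 2.3 applies. The second case is Theorem 3.3 with $u=(-b,b)$ and $w=(a,b)$, or $w=(b)$ if $a=0$.

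Conversely, suppose that $\mathcal F$ is Ramsey. By Lemma 4.1, we have $\mathcal F=\{ax+by:a\in A\}$ with $b>0$ and $|A|\ge2$. For a non-zero $3$-adic number $z$, define
$$\kappa(z)=\big(v_3(z)\bmod m,\ \ 3^{-v_3(z)}z\bmod 3^m\big).$$
This is a locally constant homomorphism from $\mathbb Q_3^\times$ to a finite group, which we write multiplicatively. Choose $m$ so large that $\kappa$ is injective on the non-zero elements of $A\cup(A+b)\cup\{b\}$.

Let $X$ be an infinite set such that $\kappa$ takes a constant value $\gamma$ on $\mathcal F(X)$. By compactness, we may assume that $X$, listed in increasing order, converges to some $\xi\in\mathbb Z_3$.

*Case $\xi\ne0$.* Let $a\in A\setminus\{-b\}$. As $x<y$ tend to infinity in $X$, the value $ax+by$ tends $3$-adically to $(a+b)\xi\ne0$. Hence $\gamma=\kappa(a+b)\kappa(\xi)$. By the choice of $m$, there is at most one such $a$, and $\mathcal F$ is of the second kind.

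*Case $\xi=0$.* Fix $x\in X$ other than the least element. For $a\in A\setminus\{0\}$, the value $ax+by$ tends $3$-adically to $ax$ as $y\to\infty$ in $X$. Hence $\gamma=\kappa(a)\kappa(x)$. There is at most one such $a$, so $A=\{0,a\}$. Since the form $by$ belongs to $\mathcal F$, we have $bx\in\mathcal F(X)$ and $\gamma=\kappa(b)\kappa(x)$. Thus $a=b$, and $\mathcal F$ is of the first kind. ∎

### 4.2. A surprise in three variables

Both kinds of pattern in Theorem 4.2 have analogues for longer words. An idempotent ultrafilter allows one to merge equal adjacent coefficients, as in the Milliken–Taylor theorem [Mil75, Tay76], and Theorem 3.3 handles a word of weight zero. The pattern $\{x+y,\ x+2y+z\}$ is covered by neither argument. It is nonetheless Ramsey, because the middle term can be cancelled inside a subgroup of $\beta\mathbb Z$.

**Proposition 4.3.** *For all $a,b,c\in\mathbb N$ there is $p\in\mathbb N^*$ with $ap+bp+cp=ap+cp$. Consequently, the pattern $\{ax+cy,\ ax+by+cz\}$ is Ramsey.*

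*Proof.* Let $T=\{p\in\mathbb N^*:n\mathbb Z\in p\text{ for all }n\in\mathbb N\}$. This is a non-empty closed subsemigroup, and multiplication by any positive integer is an automorphism of $T$. Choose an idempotent $e\in T$ such that $e+T+e$ is a group, and write $e_n=ne$. Then $e_n+T+e_n$ is a group with identity $e_n$ for each $n\in\mathbb N$.

Let $h$ be the inverse of $e_a+e_b+e_a$ in $e_a+T+e_a$, and let $k$ be the inverse of $e_c+e_b+e_c$ in $e_c+T+e_c$. Since $h=e_a+h$ and $k=k+e_c$, we have
$$e_a+e_b+h=e_a\qquad\text{and}\qquad k+e_b+e_c=e_c.$$
The ultrafilter $r=e_b+h+k+e_b$ therefore satisfies $e_a+r+e_c=e_a+e_c$. It lies in $e_b+T+e_b$, so $r=bp$ for some $p\in e+T+e$. Now $ap=ap+e_a$ and $cp=e_c+cp$, whence
$$ap+bp+cp=ap+(e_a+r+e_c)+cp=ap+e_a+e_c+cp=ap+cp.$$
The last assertion follows from Lemma 2.3. ∎

## 5. The trouble with quotients

In this section we show that $\{\mathrm{Diff},\mathrm{Quot}\}$ is not Ramsey. If the elements of $X$ are also required to have the common colour, then even the finite version of the statement is known to fail [DLMRV26, Remark 1.8]. Without this requirement one is free to dilate $X$, which changes the differences and leaves the quotients alone. Our colouring has to be insensitive to such dilations.

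### 5.1. A colouring with three colours

We attach three quantities to an integer $n\ge2$.

- $P(n)$ is the least prime that does not divide $n$.
- $R(n)$ is the largest divisor of $n$ whose prime factors are all greater than $P(n)$. It is odd whenever $n$ is even.
- $H(n)=1/\|\theta(n)\|$, where $\theta(n)\in\mathbb R/\mathbb Z$ is the class of $\log_{3/2}n$ and $\|\cdot\|$ is the distance to $0$.

No integer $n\ge2$ is an integral power of $3/2$, so $\theta(n)\ne0$ and $H(n)$ is well defined.

**Definition 5.1.** We partition $\mathbb N$ into the sets
$$
\begin{aligned}
C_0&=\{n:n\text{ is odd}\}\cup\{n:n\text{ is even and }P(n)<H(n)\le v_2(n)\},\\
C_+&=\{n\notin C_0:R(n)\equiv1\pmod4\},\\
C_-&=\{n\notin C_0:R(n)\equiv-1\pmod4\}.
\end{aligned}
$$

The idea is as follows. The number $R(n)$ ignores a fixed factor of $n$ as soon as $n$ is divisible enough. Its residue modulo $4$ will therefore separate differences from quotients, provided that every integer eventually divides the elements of $X$. The class $C_0$ guarantees this divisibility. It is too small to contain the differences of an infinite set, and yet the quotients can avoid it only by being divisible by more and more primes.

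### 5.2. Separating differences from quotients

We begin with these two properties of $C_0$.

**Lemma 5.2.** *Every infinite $X\subseteq\mathbb N$ contains elements $x<y$ with $y-x\notin C_0$.*

*Proof.* Suppose that all the differences lie in $C_0$. By compactness of $\mathbb R/\mathbb Z$ and a diagonal argument, we can choose $x_1<x_2<\cdots$ in $X$ such that $\theta(x_j)$ converges to some $\tau$ and
$$x_j\equiv x_i\pmod{(i+1)!}\qquad\text{for all }i<j.$$
The differences $x_j-x_i$ are then even, and their membership in $C_0$ gives
$$i<P(x_j-x_i)<H(x_j-x_i)\le v_2(x_j-x_i).\tag{3}$$

Fix $i$ and let $j\to\infty$. Since $(x_j-x_i)/x_j\to1$, we have $\theta(x_j-x_i)\to\tau$. By (3), $\|\theta(x_j-x_i)\|<1/i$, and so $\|\tau\|\le1/i$. This holds for every $i$, hence $\tau=0$.

It follows that $H(x_j-x_i)\to\infty$ for each fixed $i$. By (3) again, $v_2(x_j-x_i)\to\infty$. But then
$$x_2-x_1=(x_j-x_1)-(x_j-x_2)$$
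is divisible by every power of $2$, a contradiction. ∎

**Lemma 5.3.** *Let $X\subseteq\mathbb N$ be infinite, and suppose that $y/x\in\mathbb N\setminus C_0$ for all $x<y$ in $X$. Then every positive integer divides all sufficiently large elements of $X$.*

*Proof.* Each element of $X$ divides all the later ones. It is thus enough to show that $v_\ell$ is unbounded on $X$ for every prime $\ell$.

Choose $1<x_1<x_2<\cdots$ in $X$ such that $\theta(x_j)$ converges to some $\tau$. The points $\theta(x_j)$ are distinct, because $\theta(x_j)-\theta(x_i)=\theta(x_j/x_i)\ne0$ for $i<j$. After discarding at most one term, the numbers $\delta_i=\|\tau-\theta(x_i)\|$ are all positive, and they tend to $0$.

Fix $i$ and let $j\to\infty$. Then $H(x_j/x_i)\to1/\delta_i$. All the quotients are even, so $v_2(x_j/x_i)\ge j-i\to\infty$. For large $j$ we therefore have
$$\frac1{2\delta_i}<H(x_j/x_i)\le v_2(x_j/x_i).$$
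Since $x_j/x_i\notin C_0$, this forces
$$P(x_j/x_i)\ge H(x_j/x_i)>\frac1{2\delta_i}.$$

Now let $\ell$ be a prime. For all large $i$ we have $\ell\le1/(2\delta_i)$, so $\ell$ divides $x_j/x_i$ for some $j>i$. Hence $v_\ell$ is unbounded on $X$. ∎

It remains to compare the two signs.

**Theorem 5.4** (Differences and quotients). *There is no infinite $X\subseteq\mathbb N$ such that*
$$\{y-x:x,y\in X,\ x<y\}\cup\{y/x:x,y\in X,\ x<y\}$$
*is contained in one of $C_0$, $C_+$ and $C_-$. In particular, $\{\mathrm{Diff},\mathrm{Quot}\}$ is not Ramsey.*

*Proof.* Suppose that $X$ is such a set. By Lemma 5.2, the colour class is $C_+$ or $C_-$. Lemma 5.3 then allows us to choose $x<y<z$ in $X$ such that
$$x\cdot x!\ \text{ divides }y\qquad\text{and}\qquad 4\cdot P(y)!\cdot y\ \text{ divides }z.$$

Every prime $\ell\le x$ divides both $y$ and $y/x$, and every prime $\ell>x$ has the same exponent in these two numbers. Therefore $P(y/x)=P(y)>x$, and
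$$R(y/x)=R(y).$$

Next, write $z-y=(k-1)y$, where $k$ is a multiple of $4\cdot P(y)!$. All the prime factors of $k-1$ are greater than $P(y)$. Therefore $P(z-y)=P(y)$, and
$$R(z-y)=(k-1)R(y)\equiv-R(y)\pmod4.$$

As $y/x$ is even, so is $y$, and hence $R(y)$ is odd. Thus $R(y/x)\not\equiv R(z-y)\pmod4$. The numbers $y/x$ and $z-y$ cannot both lie in $C_+$ or both lie in $C_-$, a contradiction. ∎

### 5.3. Taking stock

To complete the picture we use two known results:

- $\{\mathrm{Sum},\mathrm{Prod}\}$ is not Ramsey [Hin84, Theorem 2.11];
- $\{\mathrm{Id},\mathrm{Sum},\mathrm{Quot}\}$ is Ramsey [DLMRV26, Remark 1.8].

We also need three simple obstructions.

**Lemma 5.5.** *None of the patterns $\{\mathrm{Id},\mathrm{Sum},\mathrm{Diff}\}$, $\{\mathrm{Id},\mathrm{Prod},\mathrm{Quot}\}$ and $\{\mathrm{Id},\mathrm{Diff},\mathrm{Prod}\}$ is Ramsey.*

*Proof.* The first is excluded by Theorem 4.2. Let $c$ be a colouring that witnesses this.

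For the second, colour $n\ge2$ by $c(\Omega(n))$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity, and give $1$ a colour of its own. A monochromatic solution $X$ would be a chain under divisibility, so $\Omega$ would be strictly increasing on it. Then $\Omega(X)$ would be a solution of the first pattern for $c$.

For the third, give one colour to all the integers not divisible by $3$. Colour each multiple $n$ of $3$ by $d(n)$ together with the parity of $v_2(v_3(n))$. Suppose that $X$ is a solution, which we may assume converges to some $\xi\in\mathbb Z_3$. Some difference is divisible by $3$, hence so is every element of $X$. If $\xi=0$, then by (1) the numbers $x$ and $y-x$ have different colours when $x$ is fixed and $y$ is large. If $\xi\ne0$, then $v_3$ is eventually equal to some $t\ge1$ on $X$. For large $x<y$ we get $v_3(x)=t$ and $v_3(xy)=2t$, so $x$ and $xy$ have different colours. ∎

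**Corollary 5.6.** *Let $\mathcal F$ be a subset of $\{\mathrm{Id},\mathrm{Sum},\mathrm{Diff},\mathrm{Prod},\mathrm{Quot}\}$ other than $\{\mathrm{Diff},\mathrm{Prod}\}$. Then $\mathcal F$ is Ramsey if and only if it is contained in one of*
$$\{\mathrm{Id},\mathrm{Sum},\mathrm{Quot}\},\quad\{\mathrm{Id},\mathrm{Diff}\},\quad\{\mathrm{Id},\mathrm{Prod}\},\quad\{\mathrm{Sum},\mathrm{Diff}\},\quad\{\mathrm{Prod},\mathrm{Quot}\}.$$

*Proof.* The first of these patterns is Ramsey by [DLMRV26], and the second by Theorem 4.2. The third follows from $\{\mathrm{Id},\mathrm{Sum}\}$ by exponentiation, as in Corollary 3.5. The last two are Corollaries 3.4 and 3.5.

Conversely, let $\mathcal F$ be Ramsey. It contains at most one of $\mathrm{Sum}$ and $\mathrm{Prod}$ by [Hin84], and at most one of $\mathrm{Diff}$ and $\mathrm{Quot}$ by Theorem 5.4. The only such sets not covered by the list are $\{\mathrm{Diff},\mathrm{Prod}\}$ and the three patterns of Lemma 5.5. ∎

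## 6. Related and future work

### 6.1. Related work

The closest work to ours is [DLMMR25]. Its Theorem B determines the Ramsey partition regular equations $ax^n+P(y)=Q(z)$, in the setting where $X$ itself must lie in the colour class. In particular, it shows that $\{\mathrm{Id},\mathrm{Diff}\}$ is Ramsey. Theorem 4.2 extends the linear case of that classification to arbitrary finite families of forms, with no condition on the colour of $X$.

The same paper identifies the ultrafilters witnessing Ramsey's theorem for pairs with the limits of tensor squares, and observes that tensor squares themselves do not suffice for $\{\mathrm{Id},\mathrm{Diff}\}$. Our translates, which vary with the colouring, are an instance of this phenomenon. The use of minimality to find the translation is the classical argument by which every piecewise syndetic set has a central translate [HS12, Section 4.4].

Translations are also essential in density results. Kra, Moreira, Richter and Robertson [KMRR24] proved that every set of positive upper density contains a shift of the pairwise sums of an infinite set, and other linear forms are studied in [Her25]. Forms of weight zero lie outside that theory: an example of Straus, recalled in [Her25], gives a set of positive density no shift of which contains the differences of an infinite set. Corollary 3.4 therefore has no density analogue, even with shifts.

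Equations of the form $u(p)=w(p)$ in $\mathbb N^*$ were investigated by Hindman, Maleki and Strauss [HMS00]. To our knowledge, the solutions given in Proposition 4.3 have not been noticed before.

The idea of comparing a quantity read from the leading digits of $n$ with one read from its last digits goes back to Hindman's colouring for sums and products [Hin84], see also [HIL23, DLMMR25]. The set $C_0$ follows this idea. The additional ingredient in our colouring is the sign $R(n)\bmod4$, whose definition involves a set of primes that grows with $n$.

### 6.2. Differences and products

We have not decided whether $\{\mathrm{Diff},\mathrm{Prod}\}$ is Ramsey. It is the last open item of [DLMMR25, Problem 6.3], and the only case missing from Corollary 5.6. The argument of Section 3 does not apply to it, because translating $X$ does not shift all its products by a common amount. The methods of Zhang and Zhuge [ZZ26], who obtain monochromatic sums and products of two different infinite sets, may be relevant here.

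### 6.3. Further questions

A first question concerns the number of colours in Theorem 5.4. We do not know whether every colouring with two colours admits an infinite set with monochromatic differences and quotients.

A second question is to extend Theorem 4.2 to any number of variables. Proposition 4.3 suggests that, besides weights and first and last coefficients, a complete criterion will have to take into account the solvability of equations in the subgroups of $\beta\mathbb Z$.

## References

[DLMMR25] M. Di Nasso, L. Luperi Baglini, M. Mamino, R. Mennuni and M. Ragosta. Ramsey's witnesses. arXiv:2503.09246, 2025.

[DLMRV26] M. Di Nasso, L. Luperi Baglini, R. Mennuni, M. Ragosta and A. Vegnuti. Monochromatic sums and quotients in $\mathbb N$. arXiv:2603.03115, 2026.

[DN26] M. Di Nasso. Hypernatural numbers in arithmetic Ramsey theory. arXiv:2607.25511, 2026.

[Her25] F. Hernández. Infinite linear patterns in sets of positive density. arXiv:2505.15458, 2025.

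[HIL23] N. Hindman, M.-R. Ivan and I. Leader. Some new results on monochromatic sums and products in the rationals. *New York J. Math.*, 29:301–322, 2023.

[Hin74] N. Hindman. Finite sums from sequences within cells of a partition of $N$. *J. Combin. Theory Ser. A*, 17:1–11, 1974.

[Hin84] N. Hindman. Partitions and pairwise sums and products. *J. Combin. Theory Ser. A*, 37:46–60, 1984.

[HMS00] N. Hindman, A. Maleki and D. Strauss. Linear equations in the Stone–Čech compactification of $\mathbb N$. *Integers*, 0:A2, 2000.

[HS12] N. Hindman and D. Strauss. *Algebra in the Stone–Čech Compactification: Theory and Applications*. Second edition, De Gruyter, 2012.

[KMRR24] B. Kra, J. Moreira, F. K. Richter and D. Robertson. A proof of Erdős's $B+B+t$ conjecture. *Commun. Amer. Math. Soc.*, 4:480–494, 2024.

[Mil75] K. R. Milliken. Ramsey's theorem with sums or unions. *J. Combin. Theory Ser. A*, 18:276–290, 1975.

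[Rad33] R. Rado. Studien zur Kombinatorik. *Math. Z.*, 36:424–470, 1933.

[Ram30] F. P. Ramsey. On a problem of formal logic. *Proc. London Math. Soc. (2)*, 30:264–286, 1930.

[Tay76] A. D. Taylor. A canonical partition relation for finite subsets of $\omega$. *J. Combin. Theory Ser. A*, 21:137–146, 1976.

[ZZ26] H. Zhang and Y. Zhuge. Infinite sets with monochromatic sums and products. arXiv:2612.32334, 2026.
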